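\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\PGL}{\mathrm{PGL}_2}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Embeddings and automorphisms of Monod's groups $H(A)$\\ and of the Lodha--Moore group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Monod associates to each subring $A$ of $\R$ a group $H(A)$ of piecewise projective homeomorphisms of the line. We solve the embedding problem and the isomorphism problem for these groups: $H(A)$ embeds in $H(B)$ if and only if $A\subseteq B$. We then show that for $A\ne\Z$ every automorphism of $H(A)$ is conjugation by a piecewise projective map, and we compute $\Out(H(A))$. We also compute the outer automorphism group of the Lodha--Moore group. These results follow from one rigidity theorem, which applies to every locally moving group of piecewise projective homeomorphisms that realises a dense subgroup of $\PSL(\R)$. Finally, we show that $H(\Z)$ is a true exception: its outer automorphism group contains a copy of Thompson's group $F$ whose non-trivial elements are induced by nowhere projective homeomorphisms.
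\end{abstract}

\section{Introduction}

The paper \cite{Monod} introduces, for each subring $A$ of $\R$, a group $H(A)$ of homeomorphisms of the line which are piecewise in $\PSL(A)$. It shows that for $A\ne\Z$ these groups are non-amenable and have no non-abelian free subgroups. Lodha and Moore \cite{LM} then found a finitely presented subgroup $G_0$ of $H(\Z[1/\sqrt2])$ with the same two properties. In this article we determine when one of Monod's groups embeds in another, and we compute the automorphism groups of $G_0$ and of $H(A)$ for all $A\neq\Z$.

For piecewise linear groups, isomorphisms and automorphisms have been studied at length; see Bieri and Strebel \cite{BS}. Brin \cite{Brin} shows that every automorphism of Thompson's group $F$ is piecewise linear. Brin and Guzm\'an \cite{BrinGuzman} show that the analogous statement fails when the base $2$ is replaced by any $n\ge3$. They call the offending automorphisms \emph{exotic}.

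For the piecewise projective groups, the results known to us are topological. An isomorphism is induced by a homeomorphism of the line, by Rubin's theorem \cite{Rubin} (see also Lodha \cite{Lodha}). Brum, Matte Bon, Rivas and Triestino \cite{BMRT} prove that a faithful piecewise analytic action of a locally moving group on a compact interval, without interior fixed points, is semi-conjugate to the standard action. A topological conjugacy does not preserve traces, so these theorems do not recover the ring, and they leave open whether exotic automorphisms exist. Monod \cite{Monod2} separates some of his groups by means of amenability properties of their natural inclusions. Our first result concerns arbitrary embeddings and arbitrary rings.

\begin{Theorem}\label{thm:embed}
Let $A$ and $B$ be subrings of $\R$. There is an injective homomorphism $H(A)\to H(B)$ if and only if $A\subseteq B$. In particular, $H(A)\cong H(B)$ if and only if $A=B$.
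\end{Theorem}

For instance, $H(\Z[\sqrt2])$ does not embed in $H(\Z[2\sqrt2])$, although one ring has index two in the other. The isomorphic rings $\Z[\pi]$ and $\Z[2\pi]$ give non-isomorphic groups.

We deduce Theorem~\ref{thm:embed} from the following rigidity theorem. Here $H=H(\R)$, and the remaining terms are defined in Section~\ref{sec:prelim}.

\begin{Theorem}\label{thm:rigid}
Let $G\le H$ be locally moving, and suppose that $G$ realises a dense subgroup of $\PSL(\R)$. Let $\iota:G\to H$ be an injective homomorphism. Then there are an $\iota(G)$-invariant open interval $Y\subseteq\R$ and a locally piecewise projective homeomorphism $h:\R\to Y$ such that $\iota(g)h=hg$ for all $g\in G$. If $\iota(G)$ fixes no point of $\R$, then $Y=\R$.
\end{Theorem}

Next we consider automorphisms. Write $A^\times$ for the group of units of $A$, and $C_2$ for the group of order two.

\begin{Theorem}\label{thm:out}
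Let $A\ne\Z$ be a subring of $\R$. Every automorphism of $H(A)$ is conjugation by a piecewise projective homeomorphism with finitely many pieces, and
\[
\Out(H(A))\cong\begin{cases}A^\times/(A^\times)^2&\text{if }A^\times\ne\{\pm1\},\\ (A,+)\times C_2&\text{if }A^\times=\{\pm1\}.\end{cases}
\]
\end{Theorem}

Let $\Lambda\le\PSL(\R)$ be the group of projective maps given by integer matrices of determinant $2^d$, $d\ge0$. Let $\mathcal S$ be the group of orientation preserving homeomorphisms of $\R/\Z$ whose lifts to $\R$ are locally piecewise in $\Lambda$ with rational breakpoints. The first part of the next theorem is the counterpart of Brin's isomorphism $\Out(F)\cong T\wr C_2$.

\begin{Theorem}\label{thm:LM}
For the Lodha--Moore group we have $\Out(G_0)\cong\mathcal S\wr C_2$. Moreover, $G_0$ embeds in $H(B)$ if and only if $1/\sqrt2\in B$.
\end{Theorem}

The group $F$ consists of the piecewise $\PSL(\Z)$ homeomorphisms of the line with rational breakpoints, whereas the breakpoints in $H(\Z)$ are quadratic irrationals. Our last result shows that this change destroys Brin's rigidity. It also shows that density cannot be omitted from Theorem~\ref{thm:rigid}.

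\begin{Theorem}\label{thm:exotic}
The group $\Out(H(\Z))$ contains a copy of $F$. Every non-trivial element of this copy is induced by a homeomorphism of $\R$ which is not projective on any interval.
\end{Theorem}

Thus $H(A)$ has exotic automorphisms exactly when $A=\Z$. We do not determine the whole of $\Out(H(\Z))$.

The main step is in Section~\ref{sec:regular}. We use iterated commutators of elements close to the identity, as in Ghys \cite{Ghys}, and we pass to limiting flows, as in the work of Eskif and Rebelo \cite{ER} on analytic groups. The additional difficulty here is that $\iota$ may create breakpoints anywhere. We show that they accumulate too slowly to matter: there is a fixed interval on which the images of all sufficiently deep commutators have none. A different method for removing breakpoints, due to Cornulier \cite{Cornulier}, relies on fixed point properties of the acting group; we assume no such property.

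\section{Some preliminaries and the groups \texorpdfstring{$H(A)$}{H(A)}}\label{sec:prelim}

Maps act on the left, $[f,g]=fgf^{-1}g^{-1}$, and $\tau_a(t)=t+a$. The support $\supp f$ is the set of points moved by $f$. Subrings contain $1$.

Let $f$ be a homeomorphism between open subsets of $\mathbb P^1=\R\cup\{\infty\}$. A \emph{breakpoint} of $f$ is a point with no neighbourhood on which $f$ agrees with an element of $\PGL(\R)$. We call $f$ \emph{locally piecewise projective} if its breakpoints do not accumulate in its domain. The \emph{pieces} of $f$ are the elements of $\PGL(\R)$ with which it agrees on some open interval.

For a subring $A$ of $\R$, put $\Gamma_A=\PSL(A)$, and let $P_A\subseteq\mathbb P^1$ be the set of fixed points of hyperbolic elements of $\Gamma_A$. Monod's group $H(A)$ consists of the homeomorphisms of $\mathbb P^1$ which fix $\infty$, have all their pieces in $\Gamma_A$, and have finitely many breakpoints, all in $P_A$. We usually regard its elements as increasing homeomorphisms of $\R$. We write $H=H(\R)$.

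For $G\le H$ and a bounded open interval $I$, let $G_I$ be the group of elements of $G$ whose support has closure contained in $I$.

\begin{Definition}
A group $G\le H$ is \emph{locally moving} if, for every bounded open interval $I$, the group $G_I$ fixes no point of $I$. We say that $G$ \emph{realises} a subgroup $\Gamma\le\PSL(\R)$ if, for every $\gamma\in\Gamma$ and every compact interval $K\subset\R$ with $\infty\notin\gamma K$, some element of $G$ agrees with $\gamma$ on $K$.
\end{Definition}

A locally moving group has trivial centraliser in the group of all homeomorphisms of $\R$. Indeed, if $c(x)\ne x$, choose $I\ni x$ with $cI\cap I=\emptyset$; then $c$ commutes with no non-trivial element of $G_I$.

The next lemma is essentially contained in \cite{Monod}.

\begin{lemma}\label{lem:basic}
The group $H(A)$ is locally moving and realises $\Gamma_A$. If $A\ne\Z$, then $A$ is dense in $\R$ and $\Gamma_A$ is dense in $\PSL(\R)$.
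\end{lemma}
\begin{proof}
The pairs of fixed points of hyperbolic elements of $\PSL(\Z)$ are dense in $\mathbb P^1\times\mathbb P^1$. Given $x\in I$, choose such an element $\gamma$ with fixed points $p<x<q$ in $I$. The map equal to $\gamma$ on $[p,q]$ and to the identity elsewhere lies in $H(A)_I$ and moves $x$.

Let $\gamma\in\Gamma_A$ and let $K$ be as in the definition. If $\gamma$ fixes $\infty$, then $\gamma\in H(A)$. Otherwise $K$ lies in one of the two components of $\R\setminus\{\gamma^{-1}\infty\}$. The function $\gamma(t)-t$ tends to $+\infty$ at both ends of the left component, and to $-\infty$ at both ends of the right one. Hence, for a suitable integer $r$, the component containing $K$ contains two solutions $q_1<q_2$ of $\gamma(t)=t+r$ with $K\subseteq[q_1,q_2]$. The element $\tau_{-r}\gamma$ fixes $q_1$ and $q_2$, so it is hyperbolic and $q_1,q_2\in P_A$. The map equal to $\gamma$ on $[q_1,q_2]$ and to $\tau_r$ elsewhere lies in $H(A)$.

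The only discrete subring of $\R$ is $\Z$. If $A$ is dense, then the elementary matrices over $A$ generate a dense subgroup of $\mathrm{SL}_2(\R)$.
\end{proof}

\begin{lemma}\label{lem:commute}
Let $f\in H$ and let $C$ be the centraliser of $f$ in $H$. Then $[C,C]$ fixes $\supp f$ pointwise.
\end{lemma}
\begin{proof}
The set $\supp f$ has finitely many components. The group $C$ permutes them and preserves their order, so it preserves each of them. Let $(p,q)$ be one, where possibly $p=-\infty$. Taking right germs at $p$ maps $C$ into the stabiliser of $p$ in $\PSL(\R)$, which is isomorphic to the group of increasing affine maps. In that group, centralisers of non-trivial elements are abelian. The germ of $f$ is non-trivial, so every $c\in[C,C]$ is the identity just to the right of $p$. Powers of $f$ commute with $c$ and carry any point of $(p,q)$ arbitrarily close to $p$. Hence $c$ fixes $(p,q)$ pointwise.
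\end{proof}

We shall use two facts about a dense subgroup $\Gamma$ of $\PSL(\R)$. First, since $\PSL(\R)$ is connected, $\Gamma$ is generated by its intersection with any neighbourhood of the identity. The second is a theorem of Breuillard and Gelander.

\begin{Theorem}[{\cite[Theorem 1.1]{BG}}]\label{thm:BG}
A dense subgroup of a connected semisimple real Lie group contains two elements which generate a dense free subgroup.
\end{Theorem}

\section{From an embedding to a monotone map}\label{sec:monotone}

The proposition below is a variant of the semi-conjugacy results of \cite{Lodha,BMRT}. We give a direct proof of the form we need.

\begin{proposition}\label{prop:monotone}
Let $G\le H$ be locally moving and let $\iota:G\to H$ be an injective homomorphism. There are an $\iota(G)$-invariant open interval $Y$ and a continuous monotone surjection $\pi:Y\to\R$ such that $\pi\iota(g)=g\pi$ for all $g\in G$.
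\end{proposition}
\begin{proof}
In this proof, $I$, $J$ and $J_i$ denote bounded open intervals. Put
\[
D_I=[G_I,G_I],\qquad U_I=\bigcup_{g\in D_I}\supp\iota(g).
\]
The sets $U_I$ are open, and $\iota(g)U_I=U_{gI}$ for $g\in G$. We make three observations.

\begin{enumerate}[label=(\alph*)]
\item \emph{The group $D_I$ fixes no point of $I$.} Given $x\in I$, choose $f\in G_I$ moving $x$. Choose $J\subseteq I$ containing $x$ with $fJ\cap J=\emptyset$, and $g\in G_J$ moving $x$. Then $[g,f]$ moves $x$.

\item \emph{If $I\cap J=\emptyset$, then $U_I\cap U_J=\emptyset$.} The groups $\iota(G_I)$ and $\iota(G_J)$ commute, so this follows from Lemma~\ref{lem:commute}.

\item \emph{If $J_1,\dots,J_m$ cover $\overline I$, then $U_I\subseteq\bigcup_iU_{J_i}$.} We may assume that each $J_i$ meets $\overline I$. Then $W=\bigcup_iJ_i$ is an interval, and we may assume that $J_1$ has the same left endpoint as $W$. By (a), the group $N$ generated by the $D_{J_i}$ fixes no point of $W$. Therefore the infimum of each $N$-orbit in $W$ is that left endpoint. So $nI\subseteq J_1$ for some $n\in N$, and $D_I=n^{-1}D_{nI}n\le N$. Finally, $\iota(N)$ fixes every point outside $\bigcup_iU_{J_i}$.
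\end{enumerate}

Let $U=\bigcup_IU_I$. This set is non-empty because $\iota$ is injective. Let $y\in U_I$. By (c) and compactness, there is a point $x\in\overline I$ such that $y\in U_J$ for every $J$ containing $x$. By (b), there is at most one point of $\R$ with this property. Call it $\pi(y)$. This defines an equivariant map $\pi:U\to\R$ with $\pi(U_I)\subseteq\overline I$. It is continuous, because $U_J$ is a neighbourhood of $y$ whenever $\pi(y)\in J$.

Let $Y$ be a component of $U$ and let $D=\bigcup_ID_I$. The group $\iota(D)$ fixes the complement of $U$ pointwise, so it preserves $Y$. Thus $\pi(Y)$ is a $D$-invariant interval, and $\pi(Y)=\R$ by (a). It follows that, for a fixed $1\ne d\in D$, the support of $\iota(d)$ meets every component of $U$. That support lies in $U$ and has finitely many components. So $U$ has finitely many components, and $\iota(G)$ preserves each of them.

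Suppose that $\pi$ is not monotone on $Y$. Then there are $y_1<y_2<y_3$ in $Y$ such that $\pi(y_2)$ is greater than both $\pi(y_1)$ and $\pi(y_3)$, or less than both. The two cases are symmetric, so consider the first, and choose $y_2$ to maximise $\pi$ on $[y_1,y_3]$. Take $I\ni\pi(y_2)$ whose closure contains neither $\pi(y_1)$ nor $\pi(y_3)$. By (a), some $d\in D_I$ satisfies $d\pi(y_2)>\pi(y_2)$. Now $\iota(d)$ fixes $y_1$ and $y_3$, so $\iota(d)y_2\in[y_1,y_3]$. This contradicts the choice of $y_2$.
\end{proof}

\section{The monotone map is piecewise projective}\label{sec:regular}

Throughout this section, $G$ and $\iota$ are as in Theorem~\ref{thm:rigid}, and $\Gamma$ is a dense subgroup of $\PSL(\R)$ realised by $G$. We let $\pi:Y\to\R$ be the map given by Proposition~\ref{prop:monotone}.

\begin{lemma}\label{lem:commutators}
There are a non-empty open interval $J$, and sequences $(a_j)$ and $(\rho_j)$ in $\PSL(\R)$ tending to the identity, such that $a_j\ne1$ and
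\begin{equation}\label{eq:intertwine}
\rho_jy\in Y\quad\text{and}\quad\pi(\rho_jy)=a_j\pi(y)\qquad\text{for all }y\in\pi^{-1}(J).
\end{equation}
\end{lemma}
\begin{proof}
Let $|g|$ be the distance from $g$ to the identity in a left invariant Riemannian metric on $\PSL(\R)$, so that $|g^{-1}|=|g|$. There are $C\ge1$ and $0<\epsilon\le1/(8C)$ such that, whenever $|g|,|g'|\le\epsilon$,
\[
|[g,g']|\le C|g||g'|\qquad\text{and}\qquad|g(t)-t|\le C|g|\ \text{ for }t\in[-2,2].
\]
By Theorem~\ref{thm:BG}, $\Gamma$ contains a dense free subgroup. That subgroup is generated by its elements of size at most $\epsilon$, so it contains non-commuting elements $a_0,b_0$ with $|a_0|,|b_0|\le\epsilon$. Define
\begin{equation}\label{eq:recursion}
a_{k+1}=[a_k,b_k],\qquad b_{k+1}=[a_k,b_k^{-1}].
\end{equation}
Two non-commuting elements $a,b$ of a free group generate a free group of rank two, in which $[a,b]$ and $[a,b^{-1}]$ do not commute. Hence $a_k\ne1$ for all $k$. By induction, $|a_k|,|b_k|\le\epsilon8^{-k}$. So $a_k^{\pm1}$ and $b_k^{\pm1}$ move each point of $[-2,2]$ by at most $\delta_k=8^{-k-1}$. Put
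\[
r_k=4\sum_{j\ge k}\delta_j=\tfrac47\,8^{-k},\qquad\text{so that}\qquad r_k=r_{k+1}+4\delta_k.
\]

Choose $\alpha_0,\beta_0\in G$ which agree with $a_0,b_0$ on $[-2,2]$, and define $\alpha_k,\beta_k\in G$ by the recursion \eqref{eq:recursion}. Let $S_k=\{\alpha_k^{\pm1},\beta_k^{\pm1}\}$. Each element of $S_{k+1}$ is a product of four elements of $S_k$.

We claim that $\alpha_k^{\pm1}$ and $\beta_k^{\pm1}$ agree with $a_k^{\pm1}$ and $b_k^{\pm1}$, respectively, on $[-1-r_k,1+r_k]$. This holds for $k=0$, because $1+r_0+\delta_0<2$. Suppose that it holds for $k$. A point of $[-1-r_{k+1},1+r_{k+1}]$ stays in $[-1-r_k,1+r_k]$ while we apply four elements of $S_k$ to it. So the claim holds for $k+1$.

Now we count breakpoints. Let $Z_k$ be the image under $\pi$ of the set of points of $Y$ which are breakpoints of some element of $\iota(S_k)$. The number of breakpoints of a product is at most the sum of the numbers for its factors. Hence $|Z_k|\le N4^k$ for a constant $N$. Some component of $(-1,1)\setminus Z_k$ therefore has length at least $2/(N4^k+1)$, and for large $k$ this exceeds $2r_k$. Fix such a $k$. Then there are $u<v$ such that
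\[
J_j=(u-r_j,\,v+r_j)
\]
lies in $(-1,1)$ and misses $Z_j$ when $j=k$.

We show that $J_j$ misses $Z_j$ for every $j\ge k$. Assume this for $j$, and let $\pi(y)\in J_{j+1}$. Apply four elements of $\iota(S_j)$ to $y$ in succession. By equivariance and the claim, each of them changes the value of $\pi$ by at most $\delta_j$. So all the points visited lie in $\pi^{-1}(J_j)$, and none of them is a breakpoint of an element of $\iota(S_j)$. Thus $y$ is not a breakpoint of the product. This completes the induction.

Put $J=(u,v)$. Since $\pi$ is monotone, $\pi^{-1}(J)$ is an open interval. For $j\ge k$, the map $\iota(\alpha_j)$ has no breakpoint in it, so it agrees there with a single element $\rho_j\in\PSL(\R)$. This gives \eqref{eq:intertwine}, after discarding the indices $j<k$.

All but countably many fibres of $\pi$ are single points. Choose three points $y_1,y_2,y_3\in\pi^{-1}(J)$ which are entire fibres. We have $\pi(\rho_jy_i)=a_j\pi(y_i)\to\pi(y_i)$, so monotonicity gives $\rho_jy_i\to y_i$. Hence $\rho_j\to1$.
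\end{proof}

\begin{lemma}\label{lem:analytic}
There is a non-empty open interval $W$ such that $\pi$ restricts to a real analytic diffeomorphism $\pi^{-1}(W)\to W$.
\end{lemma}
\begin{proof}
Let $Y_0=\pi^{-1}(J)$. For large $j$, write $a_j=e^{\xi_j}$ and $\rho_j=e^{\zeta_j}$, where $(\xi_j,\zeta_j)\to0$ in $\mathfrak{sl}_2(\R)^2$. Let $s_j>0$ be the norm of $(\xi_j,\zeta_j)$. After passing to a subsequence, $(\xi_j,\zeta_j)/s_j$ converges to a pair $(\xi,\zeta)\ne(0,0)$.

Fix $y\in Y_0$ and a sufficiently small real number $t$. Choose integers $n_j$ with $n_js_j\to t$. For large $j$, the points $\rho_j^my$ with $|m|\le|n_j|$ all lie in $Y_0$. So \eqref{eq:intertwine} gives $\pi(\rho_j^{n_j}y)=a_j^{n_j}\pi(y)$. In the limit,
\begin{equation}\label{eq:flow}
\pi(e^{t\zeta}y)=e^{t\xi}\pi(y).
\end{equation}

Regard $\xi$ and $\zeta$ as vector fields on $\mathbb P^1$. A non-zero element of $\mathfrak{sl}_2(\R)$ has at most two zeros. If $\zeta=0$, then \eqref{eq:flow} shows that $\xi$ vanishes on $J$, so that $\xi=0$ too. If $\xi=0$ and $\zeta\neq0$, then $\pi$ is locally constant on $Y_0$ away from at most two points, which contradicts $\pi(Y_0)=J$. Thus both fields are non-zero.

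Choose $y\in Y_0$ such that $\zeta$ does not vanish at $y$ and $\xi$ does not vanish at $\pi(y)$. The maps $t\mapsto e^{t\zeta}y$ and $t\mapsto e^{t\xi}\pi(y)$ are analytic diffeomorphisms near $t=0$. By \eqref{eq:flow}, $\pi$ is an analytic diffeomorphism from an open interval $V\ni y$ onto an open interval $W$. Since $\pi$ is monotone, $\pi^{-1}(W)=V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $h:W\to\pi^{-1}(W)$ be the inverse of the diffeomorphism in Lemma~\ref{lem:analytic}, and let $Sh$ be its Schwarzian derivative. Let $x\in W$, and let $\gamma\in\Gamma$ satisfy $\gamma x\in W$. Choose $g\in G$ which agrees with $\gamma$ near $x$. Then $h\gamma=\iota(g)h$ near $x$. The map $\iota(g)$ is projective away from a finite set, so $h\gamma$ and $h$ have the same Schwarzian derivative near $x$. That is,
\[
Sh(\gamma x)\,\gamma'(x)^2=Sh(x).
\]
By density and continuity, this holds for every $\gamma\in\PSL(\R)$ with $\gamma x\in W$. Taking $\gamma(t)=x+2(t-x)$ gives $Sh(x)=0$. Hence $h$ is projective on $W$.

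Now let $x\in\R$ be arbitrary. Some element of $\Gamma$, and therefore some $g\in G$, sends $x$ into $W$. On the set $\pi^{-1}(g^{-1}W)=\iota(g)^{-1}\pi^{-1}(W)$ we have $\pi=g^{-1}\pi\iota(g)$. So $\pi$ is injective and piecewise projective on this set. It follows that $\pi:Y\to\R$ is a locally piecewise projective homeomorphism, and its inverse is the required map. Any finite endpoint of $Y$ is fixed by $\iota(G)$, which gives the last assertion.
\end{proof}

\section{Embeddings and automorphisms of \texorpdfstring{$H(A)$}{H(A)}}\label{sec:monod}

We first locate the pieces and the breakpoints of a conjugating map.

\begin{lemma}\label{lem:pieces}
Let $G$, $\iota$ and $h$ be as in Theorem~\ref{thm:rigid}, and let $\Gamma$ be a dense subgroup realised by $G$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that all pieces of elements of $\iota(G)$ lie in a group $\Gamma_1\le\PSL(\R)$. Then any two pieces $\nu,\nu'$ of $h$ satisfy $\nu\Gamma\nu^{-1}\le\Gamma_1$ and $\nu'\nu^{-1}\in\Gamma_1$.
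\item Suppose that $\iota(G)=G$. Then every breakpoint of $h$ is a breakpoint of some element of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $h=\nu$ near $x$ and $h=\nu'$ near $x'$. Let $\gamma\in\Gamma$ send $x$ close to $x'$, and let $g\in G$ agree with $\gamma$ near $x$. Then $\nu'\gamma\nu^{-1}$ is a piece of $\iota(g)$, so it lies in $\Gamma_1$. Taking $x'=x$ shows that $\nu\gamma\nu^{-1}\in\Gamma_1$ for all $\gamma\in\Gamma$ close to the identity. These elements generate $\Gamma$, so $\nu\Gamma\nu^{-1}\le\Gamma_1$. For general $x'$ we then obtain $\nu'\nu^{-1}=(\nu'\gamma\nu^{-1})(\nu\gamma^{-1}\nu^{-1})\in\Gamma_1$.

(b) Let $x$ be a breakpoint of $h$. Choose $g\in G$ which is projective near $h(x)$ and sends $h(x)$ to a point that is not a breakpoint of $h^{-1}$. Then $x$ is a breakpoint of $h^{-1}gh\in G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
If $A\subseteq B$, then $H(A)\le H(B)$. Conversely, suppose that $H(A)$ embeds in $H(B)$. If $A=\Z$, there is nothing to prove. Otherwise Lemma~\ref{lem:basic}, Theorem~\ref{thm:rigid} and Lemma~\ref{lem:pieces} give $\nu\in\PGL(\R)$ with $\nu\Gamma_A\nu^{-1}\le\Gamma_B$. Conjugation preserves traces, which are defined up to sign. Every $a\in A$ is the trace of $\left(\begin{smallmatrix}a&-1\\1&0\end{smallmatrix}\right)\in\mathrm{SL}_2(A)$. Hence $A\subseteq B$.
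\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:out}]
Let $N$ be the normaliser of $H(A)$ in the group of homeomorphisms of $\R$. The centraliser of $H(A)$ is trivial. So Theorem~\ref{thm:rigid} identifies $\Aut(H(A))$ with $N$, and shows that every $h\in N$ is locally piecewise projective.

Let $Z$ be the set of breakpoints of $h\in N$. We first show that $Z$ is finite. Let $a\in A$. If exactly one of $x$ and $x+a$ lies in $Z$, then $h(x)$ is a breakpoint of $h\tau_ah^{-1}\in H(A)$. So this happens for only finitely many $x$. Taking $a=1$, we see that $Z$ agrees near $+\infty$ with a closed discrete $\Z$-invariant set $Z_+$. For each $a\in A$, the sets $Z_+$ and $Z_++a$ are $\Z$-invariant and agree near $+\infty$, so they are equal. Since $A$ is dense, $Z_+$ is empty. The same argument applies at $-\infty$, and hence $Z$ is finite.

Apply Lemma~\ref{lem:pieces} to $h$ and to $h^{-1}$. It shows that the pieces of $h$ normalise $\Gamma_A$ and lie in one coset of $\Gamma_A$, and that $Z\subseteq P_A$. The piece of $h$ near $+\infty$ fixes $\infty$, so it has the form $\nu(t)=ut+v$. It normalises the group $\{\tau_a\mid a\in A\}$ of translations in $\Gamma_A$, and therefore $u\in A^\times$. It conjugates $t\mapsto-1/t$ to the map given by the determinant one matrix
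\[
\frac1u\begin{pmatrix}v&-u^2-v^2\\1&-v\end{pmatrix},
\]
and therefore $v\in A$. Thus $\nu$ belongs to
\[
\Aff(A)=\{t\mapsto ut+v\mid u\in A^\times,\ v\in A\}.
\]
This group normalises $\Gamma_A$, preserves $P_A$ and fixes $\infty$, so $\Aff(A)\le N$. Define $\widehat H(A)$ in the same way as $H(A)$, but allow $\infty$ as an additional breakpoint. We have shown that $\nu^{-1}h\in\widehat H(A)$. Hence $N\subseteq\Aff(A)\widehat H(A)$.

Suppose that $A$ has a unit $u\ne\pm1$. Then $t\mapsto u^2t$ is a hyperbolic element of $\Gamma_A$ fixing $\infty$, so $\widehat H(A)=H(A)$. The group $\Aff(A)\cap H(A)$ consists of the maps $t\mapsto wt+v$ with $w\in(A^\times)^2$ and $v\in A$. Therefore $N/H(A)\cong A^\times/(A^\times)^2$.

Suppose instead that $A^\times=\{\pm1\}$. The stabiliser of $\infty$ in $\Gamma_A$ then consists of translations, so $\infty\notin P_A$. An element of $\widehat H(A)$ equals a translation $\tau_{a_\pm}$ near $\pm\infty$. The map $\chi=a_+-a_-$ is a homomorphism $\widehat H(A)\to A$ with kernel $H(A)$. In particular, $\widehat H(A)\le N$.

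To see that $\chi$ is onto, let $\gamma(t)=-3-1/t$. For $a\ge0$, the equation $\gamma(t)=t+a$ has two negative solutions. The larger one, $q_a$, increases with $a$, and it lies in $P_A$ when $a\in A$. For positive $a\in A$, take the map which equals the identity on $(-\infty,q_0]$, equals $\gamma$ on $[q_0,q_a]$, and equals $\tau_a$ on $[q_a,\infty)$. It lies in $\widehat H(A)$, and $\chi$ takes the value $a$ on it.

Finally, $N=\widehat H(A)\rtimes\langle t\mapsto-t\rangle$. Conjugation by the reflection replaces $(a_-,a_+)$ by $(-a_+,-a_-)$, so it preserves $\chi$. Hence $N/H(A)\cong A\times C_2$.
\end{proof}

\section{\texorpdfstring{$\Out(G_0)$}{Out(G0)}}\label{sec:LM}

We use the following standard facts (see \cite{CFP,LM}). Thompson's group $F$ is the subgroup of $H$ whose elements have their pieces in $\PSL(\Z)$ and their real breakpoints in $\Q$. It is locally moving, realises $\PSL(\Z)$, and is transitive on increasing pairs of rationals. A \emph{Farey interval} is an arc $\sigma[0,\infty]$ with $\sigma\in\PSL(\Z)$, and the arc determines $\sigma$. Every compact interval with rational endpoints is a finite union of Farey intervals with disjoint interiors. Put
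\[
L(t)=\frac t{1+t},\qquad R(t)=t+1.
\]
The Farey interval $\sigma[0,\infty]$ is the union of $\sigma L[0,\infty]$ and $\sigma R[0,\infty]$.

The group $G_0$ of \cite{LM} is generated by $F$ and the map $c$ which equals $2t/(1+t)$ on $[0,1]$ and is the identity elsewhere.

\begin{lemma}\label{lem:full}
The group $G_0$ consists of all $f\in H$ which have their pieces in $\Lambda$, have their real breakpoints in $\Q$, and agree with integer translations near $-\infty$ and near $+\infty$. It is locally moving and realises the dense group $\Lambda$.
\end{lemma}
\begin{proof}
The maps described form a group containing $G_0$. For a Farey interval $I=\sigma[0,\infty]\subset\R$, let $c_I$ equal $t\mapsto\sigma(2\sigma^{-1}t)$ on $I$ and the identity elsewhere. Then $c=c_{[0,1]}$. Each $c_I$ is a conjugate of $c$ by an element of $F$, so $c_I\in G_0$.

Let $f$ be as described. Let $d(f)$ be the least $d$ such that every piece of $f$ is given by an integer matrix whose determinant is a power of $2$ not exceeding $2^d$. If $d(f)=0$, then $f\in F$. Otherwise, divide the region where the pieces of $f$ are not in $\PSL(\Z)$ into finitely many Farey intervals $I=\sigma[0,\infty]$, on each of which $f$ is projective. On $[0,\infty]$, the map $f\sigma$ is given by an integer matrix $M$ of determinant $2^d$, where $1\le d\le d(f)$.

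Since $\det M$ is even, one of the columns of $M$, or their sum, is divisible by $2$. In the last case, replace $\sigma$ by $\sigma L$ and $\sigma R$. Each of the two new matrices has that sum as a column. So we may assume that a column of $M$ is divisible by $2$. Then one of $M\,\mathrm{diag}(2,1)$ and $M\,\mathrm{diag}(1,2)$ is twice an integer matrix of determinant $2^{d-1}$. Therefore multiplying $f$ on the right by a suitable $c_I^{\pm1}$, for each of the intervals $I$, decreases $d(f)$. By induction, $f\in G_0$.

The group $G_0$ is locally moving because it contains $F$. The group $\Lambda$ is dense because it contains $\PSL(\Z[1/2])$. Given $\gamma\in\Lambda$ and a compact interval $K$ with $\infty\notin\gamma K$, enlarge $K$ slightly so that its endpoints are rational. Choose $f\in F$ with $fK=\gamma K$. The map equal to $\gamma$ on $K$ and to $f$ elsewhere lies in $G_0$.
\end{proof}

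\begin{proof}[Proof of Theorem~\ref{thm:LM}]
We first find the normaliser of $\Lambda$ in $\PGL(\R)$. An element $\nu$ of it preserves the set $\Q\cup\{\infty\}$ of fixed points of parabolic elements of $\Lambda$. After multiplying by an element of $\PSL(\Z)$, we may assume that $\nu(t)=ut+v$. The stabiliser of $\infty$ in $\Lambda$ consists of the maps $t\mapsto2^jt+q$ with $j\in\Z$ and $q\in\Z[1/2]$. Conjugating translations gives $u=\pm2^j$ for some $j$, and conjugating $t\mapsto2t$ gives $v\in\Z[1/2]$. So the normaliser is $\Lambda\rtimes\langle t\mapsto-t\rangle$.

As before, Theorem~\ref{thm:rigid} identifies $\Aut(G_0)$ with the normaliser $N$ of $G_0$ in the group of homeomorphisms of $\R$. By Lemma~\ref{lem:full}, the reflection $t\mapsto-t$ lies in $N$. Let $N^+$ be the subgroup of increasing elements, and let $h\in N^+$. By Lemma~\ref{lem:pieces}, the pieces of $h$ lie in $\Lambda$ and its breakpoints are rational. The group of germs of $G_0$ at either end of $\R$ is infinite cyclic, generated by $\tau_1$. Conjugation by the increasing map $h$ must fix this generator. Hence $h(t+1)=h(t)+1$ for large $|t|$. Conversely, by Lemma~\ref{lem:full}, every increasing locally piecewise projective homeomorphism with these three properties normalises $G_0$.

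Near each end, $h$ agrees with a lift of an element of $\mathcal S$. This defines a homomorphism $N^+\to\mathcal S\times\mathcal S$, whose kernel is $G_0$ by Lemma~\ref{lem:full}. It is onto. Indeed, given lifts $s_-$ and $s_+$, choose rationals $x<y$ with $s_-(x)<s_+(y)$. Use $s_-$ to the left of $x$, use $s_+$ to the right of $y$, and use an element of $F$ in between.

The reflection acts on $\mathcal S\times\mathcal S$ by $(s,s')\mapsto(\theta s',\theta s)$, where $\theta$ is the involution of $\mathcal S$ induced by $t\mapsto-t$. After applying $\theta$ to one coordinate, this action is the exchange of the factors. Therefore $\Out(G_0)\cong\mathcal S\wr C_2$.

If $G_0$ embeds in $H(B)$, then Lemma~\ref{lem:pieces} conjugates $\Lambda$ into $\Gamma_B$. The matrix $\left(\begin{smallmatrix}1&-1\\2&0\end{smallmatrix}\right)$, scaled to have determinant one, has trace $1/\sqrt2$. Hence $1/\sqrt2\in B$. Conversely, if $1/\sqrt2\in B$, then $\Lambda\le\Gamma_B$ and $\Q\cup\{\infty\}\subseteq P_B$, so $G_0\le H(B)$.
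\end{proof}

\section{The group \texorpdfstring{$\Out(H(\Z))$}{Out(H(Z))} contains a copy of Thompson's group \texorpdfstring{$F$}{F}}\label{sec:exotic}

We adapt the copy of $F$ that Brin and Guzm\'an \cite{BrinGuzman} found among the outer automorphisms of the generalised Thompson groups in base $n\ge3$. We follow its description by synchronizing transducers due to Olukoya \cite{Olukoya}, in which $F$ acts on a sequence and restarts after every occurrence of a marker. There the marker is a spare letter. Here there are only two letters, so we use a marker word, and we must check that no breakpoint is created at a rational point.

We read a word $w$ in the letters $L,R$ as the composite of the corresponding maps from Section~\ref{sec:LM}. Order $\Omega=\{L,R\}^\omega$ lexicographically, with $L<R$, and let $[w]$ be the set of sequences beginning with $w$. The Stern--Brocot coding $\Omega\to[0,\infty]$ is monotone and onto, and it sends $[w]$ onto $w[0,\infty]$. It identifies only the adjacent pairs $wLR^\omega$, $wRL^\omega$. Such a pair represents $w(1)$, and the numbers $w(1)$ are exactly the positive rationals. Hence an order automorphism of $\Omega$ induces a homeomorphism of $[0,\infty]$ which preserves the set of positive rationals. We use the same symbol for both maps.

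Let $\mathcal P$ be the set of locally piecewise projective homeomorphisms between open subsets of $\R$ which have their pieces in $\PSL(\Z)$ and have no rational breakpoint. This set is closed under composition and inversion. A breakpoint of an element of $\mathcal P$ is an irrational fixed point of a non-trivial element of $\PSL(\Z)$, so it lies in $P_\Z$. Also, $P_\Z$ is disjoint from $\Q\cup\{\infty\}$. Therefore $H(\Z)$ consists of the homeomorphisms of $\R$ which lie in $\mathcal P$ and agree with a single integer translation outside a compact set.

Put
\[
u_0=LRL,\qquad u_1=RL,\qquad m=RRL.
\]
For a binary word $s=s_1\cdots s_n$, write $u_s=u_{s_1}\cdots u_{s_n}$. No $u_s$ contains $RR$, and every non-empty $u_s$ ends in $L$. Consequently:
\begin{equation}\label{eq:marker}
\text{in a sequence }u_s\xi,\text{ no occurrence of }m\text{ starts inside the prefix }u_s.
\end{equation}

Let $C=\{u_0,u_1\}^\omega\subset\Omega$, and let $J$ be the order interval $[u_0^\omega,u_1^\omega]$. Then $J$ is the disjoint union of $u_0J$, a gap $E$, and $u_1J$. The gaps of $C$ in $J$ are the intervals $u_sE$. Let $F$ act on $C$ in the usual way, by prefix replacements given by pairs of binary trees. We extend the action to $\Omega$. An element which carries the endpoints of $u_sE$ to those of $u_{s'}E$ acts on this gap by $u_s\xi\mapsto u_{s'}\xi$. Every element acts trivially outside $J$.

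In this way $F$ acts faithfully on $\Omega$ by order automorphisms. Each $f\in F$ is given by replacements $u_s\xi\mapsto u_{s'}\xi$ on finitely many intervals: the two outer intervals, one interval for each leaf of a tree pair, and one gap between each pair of consecutive leaves. The division points lie in $C$ and so are irrational. Thus $f$, regarded as a map of $(0,\infty)$, lies in $\mathcal P$.

Let $\mathcal W$ be the set of words which end in $m$ and contain no other occurrence of $m$. Call a sequence \emph{free} if it does not contain $m$. For $w\in\mathcal W$, the interval $[w]$ is disjoint from $C$, so $f$ acts on it by a single replacement. By \eqref{eq:marker}, there is a word $f(w)\in\mathcal W$ such that
\[
f(w\xi)=f(w)\xi\qquad\text{for all }\xi\in\Omega.
\]
By \eqref{eq:marker} again, $f$ preserves the set of free sequences.

Occurrences of $m$ cannot overlap. Hence every sequence factors uniquely, either as $w_1w_2\cdots$ or as $w_1\cdots w_n\eta$, where $w_i\in\mathcal W$, $n\ge0$, and $\eta$ is free.

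\begin{Definition}
For $f\in F$, let $k_f:\Omega\to\Omega$ be the map which keeps the first factor of a sequence and applies $f$ to each later factor.
\end{Definition}

The map $f\mapsto k_f$ is a homomorphism. Each $k_f$ preserves the order, because $f$ preserves the order of the possible factors. It also preserves the first three letters of a sequence. The composite $fk_f$ applies $f$ to every factor.

\begin{lemma}\label{lem:local}
Let $k=k_f$. If $g\in\mathcal P$ has domain and range in $(0,\infty)$, then $kgk^{-1}\in\mathcal P$.
\end{lemma}
\begin{proof}
Let $X$ be a letter. If $X\xi$ does not begin with $m$, then prefixing $X$ to $\xi$ only lengthens the first factor. So
\begin{equation}\label{eq:prefix}
k(X\xi)=Xk(\xi)\qquad\text{whenever }X\xi\notin[m].
\end{equation}
In the remaining case, $X=R$ and $\xi=RL\xi'$. Here $k(R\xi)=m\,f(k\xi')$, whereas $Rk(\xi)=m\,k(\xi')$ by \eqref{eq:prefix}. Let $\phi$ send $m\zeta$ to $mf(\zeta)$ and be the identity outside $[m]$. Then $\phi\in\mathcal P$, and we have shown that
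\[
kLk^{-1}=L,\qquad kRk^{-1}=\phi R.
\]
It follows that $kwk^{-1}\in\mathcal P$, as a map on $(0,\infty)$, for every word $w$.

Now let $\gamma\in\PSL(\Z)$, and let $x$ and $\gamma x$ lie in $(0,\infty)$. We show that $k\gamma k^{-1}$ lies in $\mathcal P$ near $k(x)$.

If $x$ is irrational, then $\gamma$ sends a small Farey interval $w[0,\infty]$ around $x$ onto a Farey interval $w'[0,\infty]$. So $\gamma=w'w^{-1}$, and the assertion follows.

If $x$ is rational, write $x=w(1)$ and $\gamma x=w'(1)$. Then $\gamma=w'p^jw^{-1}$ for some $j\in\Z$, where
\[
p=LRL^{-1}=RL^{-1}R^{-1}
\]
generates the stabiliser of $1$ in $\PSL(\Z)$. To the left of $1$ we have $p(LR^n\xi)=LR^{n+1}\xi$, and to the right of $1$ we have $p(RL^{n+1}\xi)=RL^n\xi$. For $n\ge2$, equation \eqref{eq:prefix} gives
\[
k(LR^n\xi)=Lk(R^n\xi),\qquad k(LR^{n+1}\xi)=LRk(R^n\xi),\qquad k(RL^n\xi)=RL^nk(\xi).
\]
Thus $k$ fixes $1$ and commutes with $p$ on a two-sided neighbourhood of $1$. Near $k(x)$ we therefore have $k\gamma k^{-1}=(kw'k^{-1})\,p^j\,(kwk^{-1})^{-1}\in\mathcal P$.

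Apply this to the pieces of $g$. The only further breakpoints that $kgk^{-1}$ can have are the images under $k$ of the breakpoints of $g$, and these are irrational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exotic}]
The interval $[2,\infty]$ is coded by $[RR]$. So $k_f$ preserves it, and commutes with $R=\tau_1$ on it by \eqref{eq:prefix}. Let $K_f$ be the homeomorphism of $\R$ which commutes with $\tau_1$ and agrees with $k_f$ on $[2,\infty)$. The map $f\mapsto K_f$ is a homomorphism.

Let $g\in H(\Z)$. Conjugating by a large integer translation moves any given bounded interval, and its image under $g$, into $(2,\infty)$. So Lemma~\ref{lem:local} shows that $K_fgK_f^{-1}\in\mathcal P$. Outside a compact set, this map agrees with the same translation as $g$. Hence it lies in $H(\Z)$. As this holds for all $f\in F$, each $K_f$ normalises $H(\Z)$.

Suppose that $K_f$ is projective on some interval. After a translation, we may assume that the interval lies in $(2,\infty)$. It then contains the interval coded by $[w_1\cdots w_n]$, for some $n\ge1$ and some $w_i\in\mathcal W$. There
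\[
k_f(w_1\cdots w_n\xi)=w_1f(w_2)\cdots f(w_n)\,(fk_f)(\xi).
\]
So $fk_f$ is projective on all of $[0,\infty]$. But $fk_f$ agrees with $f$ on free sequences. It therefore fixes the three points $L^\omega$, $u_0^\omega$ and $u_1^\omega$, and is the identity. The sequences in $C$ are free, so $f=1$.

Thus, for $f\ne1$, the map $K_f$ is not projective on any interval. In particular $K_f\notin H(\Z)$. Since $H(\Z)$ has trivial centraliser, conjugation by $K_f$ is not an inner automorphism. Hence $f\mapsto K_f$ induces an embedding of $F$ in $\Out(H(\Z))$.
\end{proof}

Together with Theorem~\ref{thm:out}, this gives the following.

\begin{corollary}
Let $A$ be a subring of $\R$. Every automorphism of $H(A)$ is piecewise projective if and only if $A\ne\Z$. Likewise, $\Out(H(A))$ is abelian if and only if $A\ne\Z$.
\end{corollary}

\begin{Question}
Can $\Out(H(\Z))$ be described by an explicit set of generators?
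\end{Question}

\end{document}
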